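# A short proof of the exponentially small splitting in zero-Hopf bifurcations of arbitrary codimension, with the sharp prefactor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen gave a formula $\varepsilon^{-3\kappa/2}\exp(-T\varepsilon^{1-\kappa}+\Xi(\varepsilon))$ for the splitting of heteroclinic connections near a zero-Hopf point of codimension $\kappa$. We give an elementary proof, based on one change of variables and a maximum principle. His statement also asserts that $\Xi$ is $C^\infty$ at $\varepsilon=0$, and an explicit example shows that this clause is false in general. We prove that $\Xi$ is always a $C^\infty$ function of $\varepsilon$ and $\varepsilon^{\kappa-1}\log\varepsilon$, and we determine exactly when the logarithm is absent.

## 1. Introduction

### Setting

Let $\kappa\ge2$ and $k=\kappa-1$. Let $Q(X)=-X^\kappa+\cdots$ be a polynomial with simple real roots $q_1>\dots>q_\kappa$, and put $P(x,\varepsilon)=\varepsilon^\kappa Q(x/\varepsilon)$. A prime denotes the derivative in the first variable. Consider

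$$
\dot x=P+F,\qquad \dot y=z-\tfrac12P'y+G,\qquad \dot z=-y-\tfrac12P'z+H. \tag{1}
$$

Here $F,G,H$ are real-analytic germs in $(x,y,z,\varepsilon)$ with

$$
(F,G,H)(sx,s^\kappa y,s^\kappa z,s\varepsilon)=O(s^{3\kappa-2})\qquad(s\to0). \tag{2}
$$

In the variables $(X,Y,Z)=(x/\varepsilon,\,y/\varepsilon^\kappa,\,z/\varepsilon^\kappa)$ this is the system of [K1]. It is motivated by the equation $\varepsilon^{2k}f'''+f'=Q(f)$.

For small $\varepsilon>0$ there is a saddle-focus $E_l$ near $(X,Y,Z)=(q_l,0,0)$. It has a one-dimensional stable or unstable manifold $\mathcal W_l$. Put

$$
h(X)=\sum_{l=1}^\kappa\frac{\log|X-q_l|}{Q'(q_l)},\qquad T_j=\Big|\sum_{l=1}^j\frac{\pi}{Q'(q_l)}\Big|\qquad(1\le j\le k).
$$

Let $p_j$ be the unique zero of $h$ in $(q_{j+1},q_j)$. By Lemma 3 below, this is the point used in [K1]. The *splitting* $S_j(\varepsilon)$ is the value of $Y+iZ$ on $\mathcal W_{j+1}$ minus its value on $\mathcal W_j$, both taken at the first intersection with $\{X=p_j\}$.

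Let $\Sigma_l$ be the closed sector $|\arg x-(l-1)\pi/k|\le\pi/(2k)$. For $\varepsilon=0$ there is exactly one invariant graph $(y,z)=x^\kappa\psi^l(x)$ with $\psi^l$ holomorphic near the small nonzero points of $\Sigma_l$ and $\psi^l(x)\to0$ as $x\to0$ in $\Sigma_l$. We prove this in Proposition 5. By uniqueness, these graphs are the "unperturbed manifolds" that [K1] obtains by Borel summation on slightly wider sectors. By the identity theorem, the nondegeneracy condition of [K1] for the $j$th connection reads

$$
\psi^j\not\equiv\psi^{j+1}\quad\text{on the ray }\arg x=\theta_j:=\frac{(2j-1)\pi}{2k}. \tag{ND}
$$

### Previous results

The splitting for the Michelson equation, where $\kappa=2$, is treated in [RMT]. Baldomá, Castejón and Seara [BCS] proved an asymptotic formula for the generic codimension-two bifurcation, with remainder $O(1/|\log\varepsilon|)$. Kristiansen [K2] developed a geometric approach to that case.

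For arbitrary $\kappa$, the only treatment I know is [K1]. Its main theorem assumes (ND) and the divergence of the asymptotic series of the $\psi^l$. It states that $S_j$ is well defined, that $T_j>0$, and that

$$
S_j(\varepsilon)=\varepsilon^{-3\kappa/2}\exp\big(-T_j\varepsilon^{-k}+\Xi(\varepsilon)\big), \tag{3}
$$

with $\Xi\in C^\infty[0,\varepsilon_0)$. The argument uses Poincaré compactification, Borel–Laplace summation, formal series in two blow-up charts, a normal form that matches these series, and Fenichel and centre manifold theory.

### Results

"Smooth" will mean complex-valued and $C^\infty$ on $[0,\varepsilon_0)$, including the endpoint $0$. A hat denotes a Taylor series.

**Theorem 1.** *Let $1\le j\le k$. Then $T_j>0$ and $S_j(\varepsilon)$ is well defined for small $\varepsilon>0$. There are smooth functions $c_1,c_2,\beta$, with $c_2(0)=0$ and $\beta=O(\varepsilon^k)$, such that*

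$$
S_j(\varepsilon)=\varepsilon^{-3\kappa/2}e^{-T_j/\varepsilon^{k}}\Big(c_1(\varepsilon)\,\varepsilon^{\beta(\varepsilon)}+c_2(\varepsilon)\,\varepsilon^{\overline{\beta(\varepsilon)}}\Big). \tag{4}
$$

*Moreover, $c_1(0)\ne0$ if and only if (ND) holds.*

The series $\hat\beta$ can be computed algebraically from (1); see Section 8.

**Corollary 2.** *Assume (ND).*

1. *Formula (3) holds with $\Xi(\varepsilon)=\Phi(\varepsilon,\varepsilon^k\log\varepsilon)$, where $\Phi$ is $C^\infty$. In particular $\Xi\in C^{\kappa-2}[0,\varepsilon_0)$.*
2. *$\Xi$ is smooth if and only if $\hat\beta=0$.*

*Proof.* Write $\beta=\varepsilon^k\beta_1$ and take $\Phi(\varepsilon,s)=\log(c_1e^{\beta_1s}+c_2e^{\bar\beta_1s})$ near $(0,0)$. If $\hat\beta=0$, then $\beta\log\varepsilon$ is smooth, and so is $\Xi$. If $\hat\beta=b\varepsilon^m+\cdots$ with $b\neq0$, then
$$e^{\Xi}=c_1+c_2+c_1(0)\,b\,\varepsilon^m\log\varepsilon+o(\varepsilon^m),$$
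which is not $C^m$. ∎

**Relation to the statement in [K1].** The claim that $\Xi$ is always smooth is false (Section 2). We prove every other assertion of that theorem, and we prove smoothness in every case in which it is true. The regularity $C^{\kappa-2}$ is optimal for each $\kappa$ (Section 8). The new contributions are the short proof, the form (4) with its converse statement about $c_1(0)$, the smoothness criterion, and the counterexamples.

### Method and credit

One substitution reduces (1) to an equation $Pv'=\Lambda v+f$ with $f$ small. A maximum principle bounds each invariant manifold, with all its derivatives, on a single domain that reaches from the equilibrium to $|x|\sim1$. No matching or summation is therefore needed. A Riccati substitution then makes the equation for the difference of two manifolds scalar, and we integrate it.

The substitution adapts one used by Klimeš [Kl] for $\kappa=2$. Domains adapted to rotated polynomial vector fields, and the convergence of invariant manifolds to sectorial ones, come from the theory of unfolded saddle-nodes [G, RT, Kl]. The path of integration is that of [K1]. The Riccati substitution is classical.

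Besides basic complex analysis and ODE theory, we use two standard facts.

* The local stable and unstable manifolds of a hyperbolic equilibrium in an analytic family of vector fields are analytic, jointly with the parameter (see e.g. [CFL]).
* Every formal power series is the Taylor series of a $C^\infty$ function (Borel's lemma).

## 2. A counterexample to smoothness

Take $\kappa=2$, $Q=1-X^2$, and

$$
F=0,\qquad G=\varepsilon xy+(\varepsilon^2-x^2)^2,\qquad H=\varepsilon xz .
$$

Every term has weight $4=3\kappa-2$, so (2) holds. Here $p_1=0$ and $T_1=\pi/2$. Along $x=\varepsilon\tanh\varepsilon s$, the function $w=y+iz$ satisfies

$$
\dot w=\big(-i+(1+\varepsilon)x\big)w+\varepsilon^4\cosh^{-4}\varepsilon s .
$$

An integrating factor is $e^{is}\cosh^{-1-\varepsilon}\varepsilon s$. The manifolds $\mathcal W_2$ and $\mathcal W_1$ are the solutions bounded as $s\to-\infty$ and as $s\to+\infty$, respectively. With $\nu=5+\varepsilon$, Euler's beta integral gives

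$$
S_1=\varepsilon\int_{-\infty}^{\infty}\frac{e^{is/\varepsilon}}{\cosh^\nu s}\,ds=\frac{2^{\nu-1}\varepsilon}{\Gamma(\nu)}\,\Big|\Gamma\Big(\frac\nu2+\frac{i}{2\varepsilon}\Big)\Big|^2 .
$$

By Stirling's formula,

$$
S_1=\frac{\pi}{12}\,\varepsilon^{-3-\varepsilon}e^{-\pi/(2\varepsilon)}\big(1+O(\varepsilon)\big).
$$

Thus $\Xi=\log(\pi/12)-\varepsilon\log\varepsilon+O(\varepsilon)$, which is not differentiable at $0$.

The hypotheses of [K1] are satisfied. For $\varepsilon=0$ the invariance equation is $-x^2w'=(-i+x)w+x^4$. Its formal solution $\sum w_nx^n$ has $|w_n|=n!/24$ for $n\ge4$, so it diverges.

Divergence implies (ND) for some $j$, for any $\kappa$. Otherwise the $\psi^l$ and their mirror images $\overline{\psi^l(\bar x)}$ would glue to a bounded holomorphic function on a punctured disc, and the series would converge. In this example the only index is $j=1$.

The step of [K1] that fails is the assertion, in the last lemma of its Section 5, that the integral $\mathcal J^j$ is $C^n$ in $\varepsilon$. Lemma 6 below evaluates integrals of that type.

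## 3. Reduction to one equation

Fix $j$ and write $p=p_j$, $T=T_j$, $S=S_j$. Reversing time and the sign of $z$ preserves the form of (1). It replaces $Q$ by $-Q$ and $S$ by $\bar S$, and it leaves $p$, $T$ and (ND) unchanged. We therefore allow $Q$ to have leading coefficient $\pm1$, and we **assume $Q(p)>0$**.

Put $w=(y+iz,\,y-iz)$ and $\Lambda=\operatorname{diag}(-i,i)$, and use the maximum norm on $\mathbb C^2$. With $W=w/\varepsilon^\kappa$, system (1) reads

$$
\dot X=\varepsilon^k\big(Q(X)+O(\varepsilon^{2k})\big),\qquad \dot W=\big(\Lambda-\tfrac12\varepsilon^kQ'(X)\big)W+O(\varepsilon^{2k}),
$$

with analytic remainders. The implicit function theorem gives equilibria $E_l=(x_l,w_l)$, analytic in $\varepsilon$, with

$$
x_l=\varepsilon q_l+O(\varepsilon^{2k+1}),\qquad w_l=O(\varepsilon^{3k+1}).
$$

Up to $O(\varepsilon^{2k})$, their eigenvalues are $\varepsilon^kQ'(q_l)$ and $\pm i-\frac12\varepsilon^kQ'(q_l)$. So they are saddle-foci.

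Let $\ell_l$ be the polynomial of degree $\kappa$ that equals $1$ at $q_l$ and vanishes at $p$ and at the other roots of $Q$. Define

$$
L(\xi,\varepsilon)=\sum_l(x_l-\varepsilon q_l)\,\ell_l(\xi/\varepsilon),\qquad M(\xi,\varepsilon)=\sum_lw_l\,\ell_l(\xi/\varepsilon),
$$

and substitute

$$
x=\xi+L(\xi,\varepsilon),\qquad w=M(\xi,\varepsilon)+P(\xi,\varepsilon)\,v. \tag{5}
$$

Write $O_m$ for a function, holomorphic for small $(\xi,\varepsilon)$ and $|v|<2$, that vanishes to order at least $m$ at $\xi=\varepsilon=0$ for every $v$. Each $\varepsilon^\kappa\ell_l(\xi/\varepsilon)$ is a homogeneous polynomial of degree $\kappa<2k+1$. Hence $L=O_{2k+1}$ and $M=O_{3k+1}$. Both vanish for $\varepsilon=0$ and for $\xi=\varepsilon p$.

With $P$ now evaluated at $(\xi,\varepsilon)$, condition (2) gives

$$
\dot x=P+O_{3k+1},\qquad \dot w=P\,(\Lambda-\tfrac12P')v+O_{3k+1}.
$$

The substitution sends the whole plane $\xi=\varepsilon q_l$ to $E_l$. So the two remainders vanish on each of these planes. They are therefore divisible by $P=\pm\prod_l(\xi-\varepsilon q_l)$, with quotients $O_{2k}$. Since $\dot x=(1+L')\dot\xi$ and $\dot w=P\dot v+(M'+P'v)\dot\xi$, we get

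$$
\dot\xi=P\,(1+O_{2k}),\qquad \dot v=(\Lambda-\tfrac32P')v+O_{2k}.
$$

Divide this vector field by the factor $1+O_{2k}$, and write $x$ again for $\xi$. The system becomes $\dot x=P$, $\dot v=\Lambda v+f$. Its invariant graphs are the solutions of

$$
Pv'=\Lambda v+f(x,\varepsilon,v),\qquad f=-\tfrac32P'v+O_{2k}. \tag{6}
$$

The section is still $x=\varepsilon p$, and on it $Y+iZ=Q(p)v_1$.

## 4. The domains

On the closed upper half-plane minus the roots, put

$$
t(X)=\sum_l\frac{\log(X-q_l)}{Q'(q_l)},\qquad \arg(X-q_l)\in[0,\pi].
$$

Then $t'=1/Q$ and $\operatorname{Re}t=h$. Since $\sum_l1/Q'(q_l)=0$, the function $t$ extends holomorphically near $\infty$ and vanishes there. More precisely, $t=\pm\zeta^k/k$ in a local coordinate $\zeta=1/X+O(X^{-2})$.

**Lemma 3.** *The set $\{h=0\}\subset\mathbb C$ consists of $k$ disjoint curves $\mathcal H_1,\dots,\mathcal H_k$. They are orbits of $\dot X=iQ(X)$ and are symmetric about $\mathbb R$. The curve $\mathcal H_m$ meets $\mathbb R$ only at $p_m$ and tends to infinity in the directions $\pm\theta_m$.*

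*Proof.* Away from the roots, $h$ is harmonic, has no critical points, and is constant along the flow of $iQ$. So its zero set is a disjoint union of smooth orbits, which can cross $\mathbb R$ only orthogonally.

On $\mathbb R$ we have $h'=1/Q$. Also $h\to0$ at infinity, and $h$ has infinite limits of alternating sign at the roots. So the real zeros are exactly $p_1,\dots,p_k$. The coordinate $\zeta$ shows that the zero set has exactly $k$ ends at infinity in the upper half-plane, with directions $\theta_1,\dots,\theta_k$.

In the open upper half-plane, no zero curve is closed or joins two of these ends. Otherwise $h$ would vanish on the enclosed region, by the maximum principle. Hence the $k$ ends are joined to the $k$ real zeros by disjoint arcs, necessarily in order. ∎

These curves cut the plane into $\kappa$ closed regions $U_l\ni q_l$. In the interior of $U_l$, the sign of $h$ is $\sigma_l:=-\operatorname{sign}Q'(q_l)$.

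For $\varepsilon\ge0$ and $\operatorname{Im}x\ge0$, let $\tau=\int_\infty^x d\xi/P(\xi,\varepsilon)$. Thus $\tau=\varepsilon^{-k}t(x/\varepsilon)$ for $\varepsilon>0$, and $\tau=\pm1/(kx^k)$ for $\varepsilon=0$. For $\operatorname{Im}x<0$ put $\tau(x)=\overline{\tau(\bar x)}$. The function

$$
N=|\operatorname{Re}\tau|+|\operatorname{Im}\tau|
$$

is continuous from $\mathbb C$ to $[0,\infty]$, and it is infinite exactly at the zeros of $P$. For $R\ge1$ define

$$
D_l(R)=\{x\in\varepsilon U_l:\ N\ge R\},
$$

where $\varepsilon U_l$ means $\Sigma_l$ if $\varepsilon=0$. By Lemma 3, any compact subset of the interior of the domain for $\varepsilon=0$ lies in the domain for all small $\varepsilon>0$. In particular, $\operatorname{Re}\tau$ has sign $\sigma_l$ inside $\Sigma_l$ when $\varepsilon=0$.

Put $\rho=|x|+\varepsilon$. We need two properties of the domains.

**(D1)** *$D_l(R)$ is compact, and $\rho\le C(R^{-1/k}+\varepsilon)$ on it.*

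This holds because $|\tau|\le C|x|^{-k}$ for $|x|\ge C\varepsilon$.

**(D2)** *$D_l(R)$ is forward invariant under $\dot x=\omega P$ for $\omega=\sigma_l$ and for $\omega=\sigma_l\pm i$. For $\omega=\sigma_l$, the function $N$ increases at unit rate.*

Indeed, $\dot\tau=\omega$ in each half-plane. So $\sigma_l\operatorname{Re}\tau$ increases at unit rate, which keeps the orbit in $\varepsilon U_l$. Meanwhile $|\operatorname{Im}\tau|$ changes at rate at most $|\operatorname{Im}\omega|\le1$.

**The path.** Since $Q(p)>0$, the function $\operatorname{Im}t$ increases along the upper half of $\mathcal H_j$. It starts from $\pi\sum_{l\le j}1/Q'(q_l)$ at $p$ and tends to $0$. Hence $T>0$ and $t(p)=-iT$.

For small $\varepsilon>0$, let $\gamma\subset D_j(R)\cap D_{j+1}(R)$ be the part of the upper half of $\varepsilon\mathcal H_j$ where $N\ge R$. We parametrize it by

$$
\tau=-is,\qquad R\le s\le T\varepsilon^{-k},\qquad\text{so that}\quad \frac{d}{ds}=-iP\,\partial_x. \tag{7}
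$$

It runs from a point $x_0(\varepsilon)$ to $\varepsilon p$. The identity $\zeta(x_0/\varepsilon)=\varepsilon(kR)^{1/k}e^{-i\theta_j}$ shows that $x_0$ is analytic at $\varepsilon=0$, with $x_0(0)=(kR)^{-1/k}e^{i\theta_j}$. For $\varepsilon=0$, let $\gamma$ be the segment from $x_0(0)$ towards $0$, with $R\le s<\infty$.

Now fix $R$ large and then $\varepsilon_0$ small, and write $D_l=D_l(R)$. By (D1) we may assume

$$
|f|\le\tfrac14,\qquad |\partial f_m/\partial v_n|\le\tfrac14 \tag{8}
$$

for $x$ near $D_l$, $|v|\le1$ and $0\le\varepsilon<\varepsilon_0$.

## 5. The invariant manifolds

**Lemma 4.** *Let $g$ be $\mathbb C^2$-valued and holomorphic near $D_l(R')$, where $R'\ge R$. If $\varepsilon=0$, we require at the point $x=0$ only that $g$ be continuous and vanish.*

*(a) On $D_l(R')$ we have $\max|g|\le2\sup|Pg'-\Lambda g|$.*

*For each $b>0$ there is a constant $C$ such that the following hold for all small $\varepsilon\ge0$ and all constants $A\ge0$.*

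*(b) If $R'=R$ and $|Pg'-\Lambda g|\le b\rho|g|+A$ on $D_l$, then $|g|\le CA$ on $D_l$.*

*(c) If instead $g$ is scalar and $|Pg'+2ig|\le b\rho|g|+A$ on $\gamma$, then $|g|\le C(A+|g(x_0)|)$ on $\gamma$.*

*Proof.* (a) Suppose that $\max|g|>0$ is attained at $x_*$ by the component $g_m$. Let $\lambda=\mp i$ be the corresponding entry of $\Lambda$. Take $\omega=\sigma_l+\bar\lambda$, so that $\operatorname{Re}(\omega\lambda)=1$. By (D2), the forward orbit of $x_*$ under $\omega P$ stays in the domain. Differentiating along it at $x_*$ gives

$$
0\ \ge\ \frac{d}{ds}|g_m|\ \ge\ |g_m|-\sqrt2\,|Pg_m'-\lambda g_m|.
$$

(b) By (D1), choose $R''\ge R$ with $b\rho\le\frac14$ on $D_l(R'')$ for all small $\varepsilon$. Part (a) gives $|g|\le4A$ there. The flow of $\sigma_lP$ carries $D_l$ into $D_l(R'')$ within time $R''$, so Gronwall's inequality finishes the proof.

(c) By (7), $d|g|/ds\le(-2+b\rho)|g|+A$. The coefficient $-2+b\rho$ is bounded, and it is at most $-1$ for $s\ge R''$. ∎

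Call a function of $(x,\varepsilon)$ **tame** on $D_l$ (or on $\gamma$) if

* it is analytic near each point $(x,\varepsilon)$ with $0<\varepsilon<\varepsilon_0$ and $x$ in that set, and
* each of its partial derivatives, of every order $\geq 0$, stays bounded as $\varepsilon\to0$, uniformly in $x$.

If $g$ is tame on $\gamma$, then $g(x_0(\varepsilon),\varepsilon)$ and $g(\varepsilon p,\varepsilon)$ are smooth, since all their derivatives stay bounded as $\varepsilon\to0$.

**Proposition 5.** *The manifold $\mathcal W_l$ is given by a tame solution $v^l$ of (6) on $D_l$, with $|v^l|\le\frac12$. For $x\neq0$ this solution extends continuously to $\varepsilon=0$. The limit $v^l(\cdot,0)$ is the only solution of (6) for $\varepsilon=0$ that tends to $0$ as $x\to0$ in $\Sigma_l$.*

For $\varepsilon=0$ the substitution (5) is $w=\pm x^\kappa v$. So $v^l(\cdot,0)$ is $\psi^l$, up to a fixed linear change of coordinates.

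*Proof.* **Existence.** For $\varepsilon>0$, the system $\dot x=P$, $\dot v=\Lambda v+f$ has an equilibrium with $x=\varepsilon q_l$ and $v=O(\varepsilon)$. Within the invariant plane $x=\varepsilon q_l$ its eigenvalues are $\pm i-\frac32\varepsilon^kQ'(q_l)+O(\varepsilon^{2k})$. The third eigenvalue is $\varepsilon^kQ'(q_l)$.

Its one-dimensional stable or unstable manifold is therefore locally a graph $v^l(x,\varepsilon)$, analytic in both variables. The substitution (5) maps this graph to a curve of orbits tending to $E_l$ in the corresponding time direction. That curve is the local manifold $\mathcal W_l$.

Continue $v^l$ backwards along the orbits of $\sigma_lP$, for as long as $|v^l|<1$. By analytic dependence on initial data, the points $(x,\varepsilon)$ reached form an open set on which $v^l$ is analytic.

Suppose that, for some $\varepsilon$, part of $D_l$ is not reached. This part is compact, so it contains a point $x_*$ with largest $N$, and $N(x_*)<\infty$. Every $D_l(R')$ with $R'>N(x_*)$ is reached, and on it $|v^l|\le\frac12$ by Lemma 4(a) and (8). By (D2), the orbit of $x_*$ lies in the union of these sets for all positive times. So the solution continues to $x_*$ with $|v^l|\le\frac12$, a contradiction. Hence all of $D_l$ is reached, and $|v^l|\le\frac12$ there by Lemma 4(a).

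**Derivatives.** Let $g=\partial_x^m\partial_\varepsilon^nv^l$ with $m+n\ge1$. Differentiating (6) gives

$$
Pg'-\Lambda g=(f_v-mP')g-nP_\varepsilon\,\partial_x^{m+1}\partial_\varepsilon^{n-1}v^l+\Pi. \tag{9}
$$

Here $\Pi$ is a polynomial, with bounded coefficients, in derivatives of $v^l$ of order less than $m+n$. Use induction on $m+n$ and, for fixed $m+n$, on $n$. The last two terms of (9) are then bounded, and $f_v-mP'=O(\rho)$. Lemma 4(b) bounds $g$. Thus $v^l$ is tame.

**The limit.** Since $\partial_\varepsilon v^l$ is bounded, $v^l$ converges as $\varepsilon\to0$, locally uniformly in the interior of the limit domain. The limit solves (6). The time-one flow of $\sigma_lP$ takes each nonzero boundary point into that interior. Solving (6) back along this orbit extends both the limit and the convergence to a neighbourhood of the boundary point. Finally,
$$|v^l|=|P(v^l)'-f|=O(\rho),$$
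so the limit tends to $0$ at $x=0$.

**Uniqueness.** For $\varepsilon=0$, let $g$ be the difference of two solutions that tend to $0$. On $D_l(R')$ with $R'$ large we have $|Pg'-\Lambda g|\le\frac14|g|$. Lemma 4(a) gives $g=0$. ∎

For $l=j,j+1$, the real segment from $\varepsilon p$ to $\varepsilon q_l$ lies in $D_l$, by (D2). The map $\xi\mapsto\xi+L$ is increasing on it. Hence $\mathcal W_l$ first meets the section at the point given by $v^l(\varepsilon p,\varepsilon)$, and $S$ is well defined. Put $\Delta=v^{j+1}-v^j$. Since the manifolds are real,

$$
S=Q(p)\,\Delta_1(\varepsilon p,\varepsilon),\qquad \Delta_2(\varepsilon p,\varepsilon)=\overline{\Delta_1(\varepsilon p,\varepsilon)}. \tag{10}
$$

## 6. An integral

A function $a$ that is tame on $\gamma$ has a Taylor series $\hat a(x,\varepsilon)$ at the origin. To see this, note that the set $\{(x,\varepsilon):x\in\gamma,\ 0<\varepsilon<\varepsilon_0\}$ is invariant under multiplication by numbers in $(0,1]$. Each derivative of $a$ has bounded gradient, so it has a limit at the origin along each ray of this set. The limit does not depend on the ray, because two rays are joined near the origin by arbitrarily short arcs in the set.

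Let $a_n$ be the part of $\hat a$ of degree less than $n$. Taylor's formula along rays gives

$$
\partial^\mu(a-a_n)=O(\rho^{\,n-|\mu|})\quad\text{on }\gamma,\qquad|\mu|\le n. \tag{11}
$$

If $a=O(\rho^m)$, then $\hat a$ has no terms of degree less than $m$. Indeed, a homogeneous polynomial that vanishes on all these rays is zero.

**Lemma 6.** *Let $a$ be tame on $\gamma$, with $a=O(\rho^k)$. There are smooth functions $\alpha,\eta$ such that*

$$
\int_\gamma\frac aP\,dx=\alpha(\varepsilon)+\eta(\varepsilon)\log\varepsilon,\qquad \hat\eta=\sum_{l=1}^\kappa\frac{\hat a(\varepsilon q_l,\varepsilon)}{\varepsilon^kQ'(q_l)}.
$$

*Proof.* By Borel's lemma, choose a smooth $\eta$ with this Taylor series, and define $\alpha$ by the first formula. We show that $\alpha\in C^{n-\kappa-1}$ for every $n>\kappa$, by writing $a=a_n+(a-a_n)$.

For the first part, partial fractions give

$$
\frac{a_n}{P}=(\text{a polynomial in }x,\varepsilon)+\sum_l\frac{b_l(\varepsilon)}{x-\varepsilon q_l},\qquad b_l=\frac{a_n(\varepsilon q_l,\varepsilon)}{\varepsilon^kQ'(q_l)} .
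$$

The $b_l$ are polynomials, and

$$
\int_\gamma\frac{dx}{x-\varepsilon q_l}=\log\varepsilon+\log(p-q_l)-\log(x_0-\varepsilon q_l).
$$

So $\int_\gamma a_n\,dx/P$ is a smooth function plus $(\sum b_l)\log\varepsilon$. The difference $\eta-\sum b_l$ is $\varepsilon^{n-k}$ times a smooth function. Its product with $\log\varepsilon$ is therefore $C^{n-k-1}$.

For the second part, put $g=(a-a_n)/P$. The curve $\mathcal H_j$ avoids the roots of $Q$, so $|P|\ge\rho^\kappa/C$ on $\gamma$. By (11), the derivatives of $g$ of order at most $n-\kappa$ are bounded. By (7) and (D1), the length of $\gamma$ is

$$
\int_R^{T\varepsilon^{-k}}|P|\,ds\le C\int_R^{T\varepsilon^{-k}}(s^{-1/k}+\varepsilon)^{k+1}ds=O(1).
$$

By Cauchy's theorem,

$$
\frac{d}{d\varepsilon}\int_\gamma g\,dx=\int_\gamma g_\varepsilon\,dx+p\,g(\varepsilon p,\varepsilon)-\frac{dx_0}{d\varepsilon}\,g(x_0,\varepsilon).
$$

Iterating this identity shows that $\int_\gamma g\,dx$ has $n-\kappa$ bounded derivatives as $\varepsilon\to0$. Hence it is $C^{n-\kappa-1}$ up to $\varepsilon=0$. ∎

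## 7. Proof of Theorem 1

**A scalar equation.** Near $\gamma$, for $\varepsilon\ge0$, the difference satisfies

$$
P\Delta'=(\Lambda+B)\Delta,\qquad B=\int_0^1f_v(x,\varepsilon,v^j+\vartheta\Delta)\,d\vartheta=-\tfrac32P'I+O(\rho^{2k}).
$$

The matrix $B$ is tame, and by (8) its entries have modulus at most $\frac14$. Let $r$ solve

$$
Pr'=-2ir-B_{12}+(B_{11}-B_{22})r+B_{21}r^2,\qquad r(x_0)=0. \tag{12}
$$

While $|r|\le1$, (7) gives $d|r|/ds\le-2|r|+1$. So $r$ exists on all of $\gamma$, and $|r|\le\frac12$.

The function $r$ is tame. First, $P(x_0,\varepsilon)$ is bounded away from $0$. So differentiating (12) and the identity $r(x_0(\varepsilon),\varepsilon)=0$ bounds, one order after another, all derivatives of $r$ at $x_0$. The induction used for (9) then applies to (12), with Lemma 4(c) in place of 4(b). Equation (12) now also gives $r=O(\rho)$.

Put $u=\Delta_1+r\Delta_2$. A direct computation using (12) gives

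$$
Pu'=(-i+a)u,\qquad a=B_{11}+rB_{21}=-\tfrac32P'+O(\rho^{2k}). \tag{13}
$$

**Integration.** Apply Lemma 6 to $a$. The term $-\frac32P'$ contributes $-\frac32$ to $\hat\eta$ at each of the $\kappa$ roots. Hence $\eta=-\frac{3\kappa}2+\beta$, with $\beta$ smooth and $\beta=O(\varepsilon^k)$. By (7), $\int_\gamma(-i/P)\,dx=R-T\varepsilon^{-k}$. Since $u=\Delta_1$ at $x_0$, we obtain

$$
u(\varepsilon p,\varepsilon)=\Delta_1(x_0,\varepsilon)\,e^{R+\alpha}\,\varepsilon^{-3\kappa/2+\beta}\,e^{-T/\varepsilon^k}.
$$

Put $r_*=r(\varepsilon p,\varepsilon)$. At $x=\varepsilon p$, (10) gives $u=\Delta_1+r_*\bar\Delta_1$, so $\Delta_1=(u-r_*\bar u)/(1-|r_*|^2)$. This proves (4), with

$$
c_1=\frac{Q(p)\,e^{R+\alpha}}{1-|r_*|^2}\,\Delta_1(x_0(\varepsilon),\varepsilon),\qquad c_2=-r_*\bar c_1 .
$$

Both functions are smooth by tameness, and $c_2(0)=0$ because $r_*=O(\varepsilon)$.

**Nonvanishing.** By Proposition 5, $c_1(0)=0$ exactly when $\Delta_1(x_0(0),0)=0$. This certainly holds if (ND) fails.

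Conversely, let $\varepsilon=0$ and suppose that $\Delta_1(x_0)=0$. Then $u\equiv0$ by (13). So $\Delta_1=-r\Delta_2$, and

$$
P\Delta_2'=(i+B_{22}-rB_{21})\Delta_2 .
$$

By (7), $d|\Delta_2|/ds\ge\frac58|\Delta_2|$ for $R\le s<\infty$. Since $\Delta_2$ is bounded, it vanishes identically. Hence $\Delta\equiv0$ on $\gamma$, and (ND) fails. ∎

## 8. Computing $\hat\beta$, and sharpness for every $\kappa$

Taking Taylor series of tame functions respects derivatives, products and substitution into $f$. So $v^j$ and $v^{j+1}$ both have as Taylor series the formal solution $\hat v\in\mathbb C[[x,\varepsilon]]^2$ of (6) without constant term. This solution is unique, because $\Lambda v=Pv'-f$ determines each homogeneous part from those of lower degree.

In the same way, $\hat B=f_v(x,\varepsilon,\hat v)$, and $\hat r$ is the unique formal solution of the differential equation in (12). In the normalization of Section 3, Lemma 6 gives

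$$
\hat\beta=\frac{3\kappa}{2}+\sum_{l=1}^\kappa\frac{(\hat B_{11}+\hat r\hat B_{21})(\varepsilon q_l,\varepsilon)}{\varepsilon^kQ'(q_l)}. \tag{14}
$$

Undoing the time reversal, if it was used, conjugates this series. Each coefficient is obtained by a finite algebraic computation.

Finally, take any $\kappa$, any $Q$ as in Section 1, a real number $\mu$, and

$$
F=0,\qquad G+iH=x^{3k+1}+\mu\,\varepsilon^kx^k(y+iz).
$$

Condition (2) holds. For $\varepsilon=0$, the formal invariant graph $y+iz=\sum w_nx^n$ satisfies
$$w_{3k+1}=-i,\qquad iw_{n+k}=(n+\kappa/2)\,w_n\quad(n\ge3k+1).$$
It diverges, so (ND) holds for some $j$, as shown in Section 2.

Here $L=0$, $B=(-\frac32P'+\mu\varepsilon^kx^k)I$ and $r=0$. Formula (14) gives

$$
\hat\beta=\mu\,\varepsilon^k\sum_l\frac{q_l^k}{Q'(q_l)}=-\mu\,\varepsilon^k .
$$

The time reversal changes the signs of both $\mu$ and $Q$, so it does not affect this value. For $\mu=0$ the function $\Xi$ is smooth. For $\mu\ne0$ it is $C^{\kappa-2}$ but not $C^{\kappa-1}$, by the proof of Corollary 2. Thus Corollary 2 is sharp for every $\kappa$ and every $Q$.
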